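# A short proof of the classification of ideal fluid flows with harmonic labelling maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** O. Constantin and M. J. Martín classified the two-dimensional incompressible Euler flows whose Lagrangian labelling map is harmonic at every time. We give a short, self-contained proof of the full classification. One application of the Laplacian turns incompressibility into a linear $2\times2$ system in time. One time derivative of the conserved vorticity then gives the dichotomy between affine and Ptolemaic flows. The description of harmonic maps with equal Jacobians, on which the earlier proofs rest, is not needed.

## 1. The theorem

Let $\Omega\subset\mathbb C$ be a simply connected domain of labels. Suppose that the particle with label $z$ has position

$$Z(t,z)=F(t,z)+\overline{G(t,z)}$$

at time $t\ge0$, where $F$ and $G$ are holomorphic in $z$. A prime denotes $\partial_z$, a dot denotes $\partial_t$, and a subscript $0$ on $Z,F,G,f,g$ denotes the value at $t=0$. Put $f=F'$ and $g=G'$. The Jacobian of $Z$ is $J=|f|^2-|g|^2$.

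The incompressible Euler equations reduce to the single equation [2, 3]

$$\dot f\,\bar f-g\,\overline{\dot g}=i\nu(z),\qquad \nu\text{ real and independent of }t. \tag{E}$$

To recall why, let $U=u+iv$ be the velocity field, so that $\dot Z=U(t,Z)$. Differentiation in $z$ and $\bar z$ gives $\dot f=U_Zf+U_{\bar Z}g$ and $\overline{\dot g}=U_Z\bar g+U_{\bar Z}\bar f$. The left side of (E) is therefore

$$JU_Z=\tfrac12J\,\big[(u_x+v_y)+i(v_x-u_y)\big],$$

and its real part is also $\dot J/2$. So (E) says that the flow is incompressible and that each particle keeps its vorticity.

As in [3], the problem is to find all solutions of (E) with $|f_0|>|g_0|$. The opposite orientation is obtained by interchanging $f$ and $g$, which preserves (E). The only time regularity we assume is that $f,g,\dot f,\dot g$ are continuous in $(t,z)$. Then $\dot f$ and $\dot g$ are holomorphic in $z$, being locally uniform limits of difference quotients.

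**Theorem** (Constantin–Martín [3, Theorems 3 and 4]). *Assume $|f_0|>|g_0|$ in $\Omega$. Below, $\nu_0$ is an arbitrary real constant and $\beta:[0,\infty)\to\mathbb C$ is an arbitrary $C^1$ function with the stated initial value.*

*1. If $g_0=\lambda f_0$ for a constant $\lambda$, the solutions of (E) are exactly*

$$f=\alpha(t)f_0,\qquad g=\beta(t)f_0, \tag{A}$$

*where $\beta(0)=\lambda$ and*

$$\alpha(t)=\sqrt{1-|\lambda|^2+|\beta(t)|^2}\;\exp\left(i\int_0^t\frac{\nu_0+\operatorname{Im}\big(\beta\,\overline{\dot\beta}\big)}{1-|\lambda|^2+|\beta|^2}\,ds\right).$$

*2. If $f_0$ and $g_0$ are linearly independent, the solutions of (E) are exactly the following two families. The first is*

$$f=\alpha(t)f_0+\beta(t)g_0,\qquad g=\overline{\beta(t)}f_0+\overline{\alpha(t)}g_0, \tag{B}$$

*where $\beta(0)=0$ and*

$$\alpha(t)=\sqrt{1+|\beta(t)|^2}\;\exp\left(i\int_0^t\frac{\nu_0+\operatorname{Im}\big(\dot\beta\,\bar\beta\big)}{1+|\beta|^2}\,ds\right).$$

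*The second is*

$$f=e^{i\nu_0t}f_0,\qquad g=e^{i(\xi_0-\nu_0)t}g_0,\qquad \xi_0\in\mathbb R\setminus\{0\}. \tag{C}$$

*3. Suppose that $Z_0$ is injective. In cases (A) and (B), $Z(t,\cdot)$ is injective for all $t\ge0$. In case (C), this holds if and only if $F_0+\overline{\eta G_0}$ is injective for every constant $\eta$ with $|\eta|=1$.*

The flows (A) and (B) have affine velocity fields. The flows (C) are the Ptolemaic flows of Abrashkin and Yakubovich [1], which include Gerstner's wave. The condition $\beta(0)=0$ in (B) is forced by the initial data; in [3] it appears in the proof.

## 2. Earlier proofs and what is new

Aleman and A. Constantin [2] introduced the complex-analytic approach to this problem. They found new solutions and reduced the classification to a nonlinear differential system in $\mathbb C^4$, which they did not solve in general.

O. Constantin and Martín [3] completed the classification. Theirs is the simplest earlier complete proof that I know of. It has four stages:

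1. They prove a lemma on the equation $|\varphi|^2=r|\psi|^2+s$, and from it two theorems describing all pairs of harmonic maps with equal Jacobians.
2. They substitute the resulting expression, with unknown functions $\alpha(t),\beta(t),\xi(t)$, into (E). Three successive differentiations in $z$ and $\bar z$ lead to a nonlinear system of four equations.
3. They show by elimination that $\dot\xi$ is constant, which separates (B) from (C).
4. They integrate a scalar equation for $\alpha$ and check injectivity.

Li and Yang [4] treat the Boussinesq equations and recover the theorem as a special case. They also pass through harmonic maps with equal Jacobians, using Schwarzian and pre-Schwarzian derivatives. Nikitin [6] gives another derivation of the equal-Jacobian description in the disc. Martín and Tuomela [5] and Saleva and Tuomela [7] construct larger families of flows, not necessarily harmonic. They start from a separation-of-variables ansatz, whereas in the theorem above separation of variables is part of the conclusion.

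**What is new is the proof.** Stages 1–3, which are the bulk of the argument in [3], are replaced by Steps 1–3 below. Two changes make this possible.

- We solve $\dot J=0$ at a single instant, instead of comparing the Jacobians at two instants. This equation is real-linear in $(\dot f,\dot g)$.
- We express the answer in terms of the current pair $(f,g)$, instead of $(f_0,g_0)$. Then $\nu$ has no mixed terms, and the dichotomy can be read off from $\dot\nu=0$.

No auxiliary lemma, equal-Jacobian theorem or elimination in a nonlinear system remains. The device of dividing by $|f|^2$ and taking a Laplacian is borrowed from [3]. Steps 4 and 5 are essentially stage 4 of [3], and are included so that the proof is complete.

## 3. Proof

We use two textbook facts. First, $\Delta(\varphi\bar\psi)=4\varphi'\overline{\psi'}$ for holomorphic $\varphi,\psi$. Second, a nonconstant holomorphic function on a domain has open image. In particular, a holomorphic function with purely imaginary values is constant.

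Let $(f,g)$ solve (E). The real part of (E) is $\dot J=0$, so $|f|^2-|g|^2=|f_0|^2-|g_0|^2>0$ at all times. Hence $f$ never vanishes, and the dilatation

$$q=g/f$$

is holomorphic in $z$, with $|q|<1$.

### Step 1. Constant dilatation

Suppose that $q(s,\cdot)$ equals a constant $\mu$ at some time $s$. For any time $t$, put $k=f(s,\cdot)/f(t,\cdot)$. Dividing $J(t,\cdot)=J(s,\cdot)$ by $|f(t,\cdot)|^2$ and then taking the Laplacian, we get, at time $t$,

$$1=|q|^2+(1-|\mu|^2)|k|^2,\qquad 0=|q'|^2+(1-|\mu|^2)|k'|^2.$$

So $q(t,\cdot)$ and $k$ are constant.

Thus $q(t,\cdot)$ is constant either for every $t$ or for no $t$, according as $f_0,g_0$ are linearly dependent or independent. In the dependent case, taking $s=0$ shows that $(f,g)$ has the form (A), with $C^1$ coefficients satisfying $\alpha(0)=1$ and $\beta(0)=\lambda$.

In Steps 2 and 3 we assume that $f_0,g_0$ are independent.

### Step 2. Incompressibility gives a linear system

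Fix $t$ and put $h=\dot g/f$. Dividing (E) by $|f|^2$ gives

$$\dot f/f-q\bar h=i\nu/|f|^2. \tag{1}$$

So $\operatorname{Re}(q\bar h)=\operatorname{Re}(\dot f/f)$ is harmonic, that is, $\operatorname{Re}(q'\overline{h'})=0$. On a disc where $q'\neq0$, the holomorphic function $h'/q'$ is therefore purely imaginary, hence a constant $ic$. By the identity theorem, $h=\bar b+icq$ throughout $\Omega$, for some $b\in\mathbb C$. Now (1) reads

$$\dot f/f-bq=i\,\big(\nu-c|g|^2\big)/|f|^2.$$

The left side is holomorphic and the right side is purely imaginary, so both equal a constant $ia$. We have found $a(t),c(t)\in\mathbb R$ and $b(t)\in\mathbb C$ such that

$$\dot f=iaf+bg,\qquad \dot g=\bar bf+icg, \tag{2}$$

$$\nu=a|f|^2+c|g|^2. \tag{3}$$

The functions $a$ and $c$ are $C^1$. Indeed, near any given time, (3) evaluated at two points where $|q|$ differs is a nonsingular linear system for $(a,c)$ with $C^1$ coefficients. It follows that $\bar b=h-icq$ is continuous in $t$.

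### Step 3. Conservation of vorticity gives the dichotomy

By (2), both $|f|^2$ and $|g|^2$ have time derivative $2|f|^2\operatorname{Re}(bq)$. Differentiate (3) in $t$ and divide by $|f|^2$:

$$0=\dot a+\dot c\,|q|^2+2(a+c)\operatorname{Re}(bq).$$

For fixed $t$, the right side is a polynomial in $\operatorname{Re}q$ and $\operatorname{Im}q$, and the values of $q$ fill an open set. So its coefficients vanish:

$$\dot a=\dot c=0,\qquad (a+c)\,b=0. \tag{4}$$

If the constant $a+c$ is nonzero, then $b\equiv0$, and (2) gives (C) with $\nu_0=a$ and $\xi_0=a+c$.

If $a+c=0$, then (2), viewed as a linear differential equation in $\mathbb C^2$, is invariant under $(f,g)\mapsto(\bar g,\bar f)$. Let $(\alpha,\bar\beta)$ be its solution starting at $(1,0)$. Then $(\beta,\bar\alpha)$ is the solution starting at $(0,1)$. By linearity and uniqueness,

$$(f,g)=f_0\cdot(\alpha,\bar\beta)+g_0\cdot(\beta,\bar\alpha),$$

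which is the form (B).

### Step 4. The formulas for $\alpha$, and the converse

Let $\alpha,\beta$ be any $C^1$ functions with $\alpha(0)=1$ and with $\beta(0)$ as in the theorem. For pairs of the forms (A) and (B), the left side of (E) equals, respectively,

$$\big(\dot\alpha\bar\alpha-\beta\overline{\dot\beta}\,\big)|f_0|^2
\qquad\text{and}\qquad
\big(\dot\alpha\bar\alpha-\dot\beta\bar\beta\big)\big(|f_0|^2-|g_0|^2\big).$$

(In the second case the mixed terms cancel.) Put $\gamma=\bar\beta$ in case (A) and $\gamma=\beta$ in case (B). Then (E) holds if and only if

$$\dot\alpha\bar\alpha-\dot\gamma\bar\gamma=i\nu_0$$

for a real constant $\nu_0$. The real part of this equation is equivalent to

$$|\alpha|^2=1-|\gamma(0)|^2+|\gamma|^2,$$

and this quantity is positive. Writing $\alpha=|\alpha|e^{i\theta}$ with $\theta\in C^1$ and $\theta(0)=0$, the imaginary part becomes

$$|\alpha|^2\dot\theta=\nu_0+\operatorname{Im}(\dot\gamma\bar\gamma).$$

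These two equations are exactly the stated formulas for $\alpha$.

Finally, every pair (C) solves (E), with $\nu=\nu_0|f_0|^2+(\xi_0-\nu_0)|g_0|^2$. This proves parts 1 and 2 in both directions.

### Step 5. Injectivity

Integrate in $z$. Up to a translation depending only on $t$, the map $Z$ in cases (A), (B) and (C) is, respectively,

$$\alpha F_0+\bar\beta\,\overline{F_0},\qquad
\alpha Z_0+\beta\,\overline{Z_0},\qquad
e^{i\nu_0t}\Big(F_0+\overline{e^{i\xi_0t}G_0}\Big).$$

In the first two cases $|\alpha|>|\beta|$, so $Z(t,\cdot)$ is an invertible real-affine map composed with a fixed map, $F_0$ or $Z_0$. Its injectivity therefore does not depend on $t$. In the third case $e^{i\xi_0t}$ runs over the whole unit circle as $t$ runs over $[0,\infty)$. This proves part 3. $\qquad\blacksquare$

## 4. Remarks

**Scope.** Steps 1–4 use neither injectivity nor simple connectivity. They classify the solutions $(f,g)$ of (E) with $|f_0|>|g_0|$ on any domain and on any time interval containing $0$.

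**Meaning of the dichotomy.** Integrating (2) in $z$ gives, up to a function of $t$,

$$\dot Z=iaZ+b\bar Z-i(a+c)\,\overline G.$$

The three terms are a rigid rotation, a uniform strain, and a rotation of $\overline G$ relative to $F$. Incompressibility allows any combination of them. By (4), conservation of vorticity makes both rotation rates constant and prevents the strain and the relative rotation from occurring together.
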